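# Essential spectrum of singular mixed-order systems without boundedness assumptions or exceptional points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the essential spectrum of the singular matrix differential operators studied by Ibrogimov, Langer, Langer and Tretter, and later by Ibrogimov, Siegl and Tretter. We prove their discriminant formula without boundedness or semiboundedness conditions on the Schur complement. Only a non-degeneracy condition remains, and it cannot be omitted. We also replace convergence by slow oscillation and decide the exceptional points that were left open. For coefficients with poles or algebraic singularities of any order, we give a closed formula for the whole essential spectrum with no further hypothesis. A corresponding classification holds for coefficients in any Hardy field.

## 1. Introduction

Let $-\infty<\alpha<\omega\le\infty$. In $L^2((\alpha,\omega);\mathbb C\oplus\mathbb C^n)$ consider
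$$
\tau\binom uv=\binom{-(pu'+b^*v)'+qu+c^*v}{bu'+cu+Dv}.
$$
Throughout, all coefficients are continuous on $[\alpha,\omega)$, $p>0$, $q$ is real, $b$ and $c$ take values in $\mathbb C^n$, and $D$ is a Hermitian $n\times n$ matrix.

Let $A$ be the minimal operator (Section 2), and let $\sigma_{\rm ess}\subset\mathbb R$ be the set of $\lambda$ for which $A-\lambda$ is not Fredholm. All closed symmetric extensions of $A$ have this same essential spectrum. Put
$$
\Delta=D-\frac{bb^*}{p},\qquad \Sigma=\overline{\bigcup_t\sigma(\Delta(t))},
$$
$$
\Lambda=\Big\{\lambda:\liminf_{t\to\omega}\operatorname{dist}(\lambda,\sigma(D(t)))=0\Big\},\qquad \Omega_0=\mathbb R\setminus(\Sigma\cup\Lambda).
$$

Suppose that $p,b,c,D$ are $C^1$ near $\omega$ and $\lambda\in\Omega_0$. Near $\omega$, the first Schur complement is
$$S(\lambda)=-\partial\,\Pi\,\partial+i(r\partial+\partial r)+\varkappa,$$
where, with $\xi=b^*(D-\lambda)^{-1}c$,
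$$
\Pi=p-b^*(D-\lambda)^{-1}b,\qquad r=\operatorname{Im}\xi,\qquad \varkappa=q-\lambda-c^*(D-\lambda)^{-1}c+\operatorname{Re}\xi'.
$$
The substitution $u=e^{i\int r/\Pi}X_1$ turns $S(\lambda)u=0$ into
$$
X_1''+PX_1'+QX_1=0,\qquad P=\frac{\Pi'}{\Pi},\quad Q=\frac{r^2}{\Pi^2}-\frac{\varkappa}{\Pi}.\tag{1}
$$
In the notation of [8], $\pi=\Pi$, $\rho=2r+i\Pi'$ and $\kappa=\varkappa+ir'$.

### Previous results

The regular part $\Sigma$ of the essential spectrum comes from the work of Atkinson, Langer, Mennicken and Shkalikov [2].

Ibrogimov, Langer, Langer and Tretter [8, Theorem 4.3] treat $n=1$, $\omega=\infty$ and $D=d$, where $d$ has a possibly infinite limit $d_\infty$. They assume that $|b|+|c|\le C(1+|d|)$, that $\Pi,1/\Pi,\rho,\kappa$ are bounded near $\infty$, and that $\rho/\Pi$ and $\kappa/\Pi$ converge. They prove, for $\lambda\in\Omega_0$,
$$
\lambda\in\sigma_{\rm ess}\iff (\rho/\Pi)_\infty^2-4(\kappa/\Pi)_\infty\ge0.\tag{2}
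$$
The point $d_\infty$ is left undecided.

The strongest later result known to me is due to Ibrogimov, Siegl and Tretter [9]. They allow arbitrary $n$, finite or infinite $\omega$, and unbounded $\Pi,1/\Pi,r,\varkappa$. They also obtain criteria for the absence of the singular part and bounds on its number of components. Three restrictions remain in their formula:

- Their Assumption (B2) forces $S(\lambda)$ to be semibounded near $\omega$.
- Finite limits of coefficient quotients must exist.
- The set $\Lambda$ is excluded.

Ibrogimov [7] treats non-self-adjoint and higher-order systems, assuming that the Schur complement has bounded smooth coefficients. Qi and Chen [10] transform the case $n=1$ to a Hamiltonian system but do not give a general coefficient formula.

### New results

Let $\Gamma=(c,\;b/p)$, an $n\times2$ matrix. For $z\notin\sigma(\Delta(t))$ put
$$
M(t,z)=\begin{pmatrix}z-q&0\\0&1/p\end{pmatrix}+\Gamma^*(\Delta-z)^{-1}\Gamma,\qquad H=\tfrac12(M+M^T).
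$$
For real $\lambda\notin\Sigma$ the matrix $H$ is real. Define $\theta(t,\lambda)$ by
$$
\theta'=H_{11}\sin^2\theta+2H_{12}\sin\theta\cos\theta+H_{22}\cos^2\theta,\qquad\theta(\alpha,\lambda)=0.\tag{3}
$$
Our basic tool needs no assumption at $\omega$.

**Theorem 1.** *We have $\Sigma\subset\sigma_{\rm ess}$. A real $\lambda\notin\Sigma$ lies outside $\sigma_{\rm ess}$ if and only if $\theta(\cdot,\lambda+\varepsilon)-\theta(\cdot,\lambda-\varepsilon)$ is bounded for some $0<\varepsilon<\operatorname{dist}(\lambda,\Sigma)$.*

This adapts a classical principle of Hartman [5] and Weidmann [12]; see also [3, 11], and [6] for Hamiltonian pencils. The passage to a Hamiltonian system follows the idea of [10]. The main new results are Theorems 2–4.

Choose a positive $C^1$ function $h$ such that $s=\int_\alpha^t h^{-1}\to\infty$ as $t\to\omega$. Then make one of the following two choices of a matrix $B$ and an open set $\Omega$.

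**(I)** If $p,b,c,D$ are $C^1$ near $\omega$, take
$$
B=\begin{pmatrix}0&1\\-h^2Q&h'-hP\end{pmatrix},\qquad\Omega=\Omega_0 .
$$

**(II)** For any positive $C^1$ function $g$, take
$$
B=h\begin{pmatrix}H_{12}&gH_{22}\\-H_{11}/g&-H_{12}-g'/g\end{pmatrix},\qquad\Omega=\mathbb R\setminus\Sigma .
$$

Regard $B$ as a function of $(s,\lambda)$, and put
$$
\mathfrak D=4\det B-(\operatorname{tr}B)^2,\qquad\mathcal S=\Big\{\lambda\in\Omega:\limsup_{s\to\infty}\mathfrak D(s,\lambda)\ge0\Big\}.
$$
Call $B$ *degenerate* if there are a sequence $s_k\to\infty$, a constant $\nu\ge0$ and a nonempty open interval in $\Omega$ on which $\mathfrak D(s_k,\cdot)\to\nu$ pointwise.

**Theorem 2.** *Suppose that, for each $\lambda\in\Omega$, the matrix $B(s,\lambda)$ is bounded for large $s$ and*
$$
\sup_{0\le x\le1}\|B(s+x,\lambda)-B(s,\lambda)\|\to0\qquad(s\to\infty).\tag{4}
$$

*(a) If $B$ is not degenerate, then $\sigma_{\rm ess}\cap\Omega=\mathcal S$. In case (II) this means $\sigma_{\rm ess}=\Sigma\cup\mathcal S$.*

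*(b) In case (I), if $B$ is not degenerate and $\Lambda\setminus\Sigma$ has empty interior, then $\sigma_{\rm ess}=\Sigma\cup\overline{\mathcal S}$. This set has at most $n+1$ connected components.*

*(c) In case (I), if $\Pi(\cdot,\lambda)/h^2$ is bounded near $\omega$ for each $\lambda\in\Omega$, then $B$ is not degenerate.*

In case (I) with $h=1$,
$$\mathfrak D=4Q-P^2=\operatorname{Re}\big[(\rho/\Pi)^2-4\kappa/\Pi\big].$$
This gives the direct improvement of (2).

**Corollary.** *Let $\omega=\infty$, let $p,b,c,D$ be $C^1$, and let $\Lambda$ be finite. Suppose that $\rho/\Pi$ and $\kappa/\Pi$ have finite limits for $\lambda\in\Omega_0$, and put*
$$\mathfrak D_\infty=\operatorname{Re}\big[(\rho/\Pi)_\infty^2-4(\kappa/\Pi)_\infty\big].$$
*Unless $\mathfrak D_\infty$ is a nonnegative constant on some open interval,*
$$
\sigma_{\rm ess}=\Sigma\cup\overline{\{\lambda\in\Omega_0:\mathfrak D_\infty(\lambda)\ge0\}}.
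$$

Under the hypotheses of [8], the exception cannot occur by (c), and the limits are real by [8, Lemma 4.2]. So the corollary contains (2) and also decides the point $d_\infty$. Example 4 shows that the exception is necessary.

The next two theorems need neither convergence nor non-degeneracy. A *Hardy field* is a field $\mathcal K\supset\mathbb R$ of germs at $\omega$ of real $C^1$ functions that is closed under differentiation. Put $x=\omega-t$ if $\omega<\infty$, and $x=1/t$ otherwise. Examples of Hardy fields are the convergent real Puiseux series in $x$ with finite principal part, and Hardy's logarithmico-exponential functions of $1/x$.

**Theorem 3.** *Suppose that the real and imaginary parts of all entries of $p,q,b,c,D$ lie in one Hardy field. Let $\mathcal O$ be the set of $\lambda\in\Omega_0$ for which (1) is oscillatory at $\omega$.*

*If, for some real $\lambda\notin\Sigma$, all solutions of $\tau y=\lambda y$ are in $L^2$, then $\sigma_{\rm ess}=\Sigma$. Otherwise $\sigma_{\rm ess}=\Sigma\cup\overline{\mathcal O}$. In either case $\sigma_{\rm ess}$ has at most $n+1$ components.*

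For Puiseux coefficients this becomes a finite computation. Let $h=\omega-t$ if $\omega<\infty$, and $h=t$ otherwise. Put
$$
V=h^2\big(Q-\tfrac14P^2-\tfrac12P'\big)-\tfrac14 .
$$
This is a quotient of polynomials in $\lambda$ whose coefficients are real Laurent series in some $x^{1/N}$. Hence, for all but finitely many $\lambda$,
$$
V=x^{-m}\sum_{j\in\frac1N\mathbb N_0}R_j(\lambda)\,x^j,\tag{5}
$$
with real rational functions $R_j$. We take $m\ge0$ minimal, so that $R_0\not\equiv0$ if $m>0$.

**Theorem 4.** *Suppose that all coefficients are convergent Puiseux series at $\omega$, for instance meromorphic there. If $R_j$ is constant for every $j\le m/2$, then $\sigma_{\rm ess}=\Sigma$. Otherwise*
$$
\sigma_{\rm ess}=\Sigma\cup\overline{\{\lambda\in\mathbb R:R_0(\lambda)>0\}}.
$$

## 2. The operator and its first-order system

For $y=(u,v)$ write $w=pu'+b^*v$ and $Y=(u,w)^T$. The maximal domain $\mathcal D_{\max}$ consists of those $y\in L^2$ for which $Y\in AC_{\rm loc}[\alpha,\omega)$ and $\tau y\in L^2$. Let $\mathcal D_c$ consist of those $y\in\mathcal D_{\max}$ that vanish near $\omega$ and satisfy $Y(\alpha)=0$.

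For a compact interval $I=[t_0,t_1]\subset[\alpha,\omega)$, put $\Sigma_I=\bigcup_{t\in I}\sigma(\Delta(t))$. Integration by parts gives
$$
\langle\tau y,\tilde y\rangle_I-\langle y,\tau\tilde y\rangle_I=\big[\tilde Y^*JY\big]_{t_0}^{t_1},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{6}
$$

Define the $(n+1)\times2$ matrix $L(z)$ by
$$L(z)Y=\big(Y_1,\,-(\Delta-z)^{-1}\Gamma Y\big).$$
Let $z\notin\Sigma_I$. Substituting $u'=(w-b^*v)/p$ shows that the equation $(\tau-z)y=f=(f_1,f_2)$ on $I$ is equivalent to
$$
JY'=M(z)Y+L(\bar z)^*f,\qquad y=L(z)Y+\big(0,(\Delta-z)^{-1}f_2\big).\tag{7}
$$
No inverse of $D-z$ occurs here. This is why the points of $\Lambda$ can be treated.

**The minimal operator.** Take $I=[\alpha,t_1]$ and a real $\lambda\notin\Sigma_I$. Let $\mathcal N$ be the two-dimensional space of solutions of $\tau y=\lambda y$ on $I$. For $f\in L^2(I)$, let $y_f$ solve (7) at $z=\lambda$ with $Y_f(t_1)=0$, and extend it by zero. By (6), $y_f\in\mathcal D_c$ if and only if $f\perp\mathcal N$. Thus $f\mapsto Y_f(\alpha)$ maps $\mathcal N$ bijectively onto $\mathbb C^2$. In particular,
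$$
\text{there are }y_1,y_2\in\mathcal D_{\max}\text{ vanishing near }\omega\text{ with }Y_j(\alpha)=e_j.\tag{8}
$$

Suppose that $\varphi,\chi\in L^2$ satisfy $\langle\tau y,\varphi\rangle=\langle y,\chi\rangle$ for all $y\in\mathcal D_c$. Solve $(\tau-\lambda)\varphi_0=\chi-\lambda\varphi$ on $I$. Testing with $y_f$ for $f\perp\mathcal N$ gives $\varphi-\varphi_0\in\mathcal N$. Since $t_1$ is arbitrary, $\varphi\in\mathcal D_{\max}$ and $\tau\varphi=\chi$. The case $\varphi=0$ shows that $\mathcal D_c$ is dense.

Together with (6), this shows that $A=\overline{\tau|_{\mathcal D_c}}$ is symmetric and $A^*=\tau|_{\mathcal D_{\max}}$. Its deficiency indices are at most $2$. Under the smoothness assumptions of [8, 9], it is the minimal operator used there, because the adjoints agree ([8, Proposition 2.3], [9, Proposition 2.1]).

**Dirichlet problems.** Let $A_I$ be the restriction of the maximal operator on $I$ by $u(t_0)=u(t_1)=0$. It is symmetric by (6). For $z\notin\Sigma_I$, the Fredholm alternative for (7) shows that either $z$ is a simple eigenvalue or $A_I-z$ is bijective. Hence $A_I\pm i$ are surjective and $A_I$ is self-adjoint.

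By (7), $(A_I-i)^{-1}$ differs from $0\oplus(\Delta-i)^{-1}$ by a compact operator, since $f\mapsto Y$ is bounded from $L^2(I)$ to $H^1(I)$. Weyl's theorem gives
$$
\sigma_{\rm ess}(A_I)=\Sigma_I.\tag{9}
$$
Let $N_I(\lambda,\varepsilon)$ be the rank of the spectral projection of $A_I$ for $(\lambda-\varepsilon,\lambda+\varepsilon)$.

**Lemma 5.** *A real $\lambda$ lies in $\sigma_{\rm ess}$ if and only if $\sup_I N_I(\lambda,\varepsilon)=\infty$ for every $\varepsilon>0$. The same holds if the supremum is restricted to intervals $I=[\alpha,t]$.*

*Proof.* The operator $A-\lambda$ is Fredholm as soon as it has closed range and finite-dimensional kernel. Indeed, the semi-Fredholm index is locally constant and is finite at nonreal points. Apply the spectral theorem to $|A-\lambda|$ and recall that $\mathcal D_c$ is a core. It follows that $\lambda\in\sigma_{\rm ess}$ if and only if, for every $\varepsilon>0$, there are subspaces $F\subset\mathcal D_c$ of arbitrarily large finite dimension with
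$$\|(\tau-\lambda)y\|<\varepsilon\|y\|\qquad(0\ne y\in F).$$

Such an $F$ lies in the domain of $A_{[\alpha,t]}$ for $t$ near $\omega$, so $\dim F\le N_{[\alpha,t]}(\lambda,\varepsilon)$. Conversely, impose $w(t_0)=w(t_1)=0$ on a finite-dimensional subspace of the spectral subspace of $A_I$, and extend by zero. This produces such an $F$ and lowers the dimension by at most $2$. ∎

**The real system.** We have $M=H+\eta J$ with $\eta=(M_{21}-M_{12})/2$. The substitution $Y=e^{\int_\alpha^t\eta}X$ therefore reduces the homogeneous system to
$$
JX'=H(t,z)X.\tag{10}
$$
For real $z$, the function $\eta$ is purely imaginary. For real $\lambda,\mu\notin\Sigma$, the resolvent identity gives
$$
\begin{aligned}
H(\mu)-H(\lambda)&=(\mu-\lambda)\operatorname{Re}\big[L(\lambda)^*L(\mu)\big],\\
W:=\partial_\lambda H&=\operatorname{Re}[L^*L]\ge e_1e_1^T,
\end{aligned}\tag{11}
$$
where real parts are taken entrywise. If $X$ is a real solution of (10), the corresponding solution of $\tau y=\lambda y$ satisfies $|y|^2=X^TWX$. The angle defined by $X=|X|(\sin\theta,\cos\theta)^T$ satisfies the differential equation in (3).

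**Relation to the Schur complement.** Suppose that $p,b,c,D$ are $C^1$ near $\omega$, and let $\lambda\in\Omega_0$. For $t$ near $\omega$,
$$\Pi=p\,\frac{\det(\Delta-\lambda)}{\det(D-\lambda)}\neq0.$$
Eliminating $v=-(D-\lambda)^{-1}(bu'+cu)$ gives $w=\Pi u'-\xi u$, and then
$$
M_{22}=\frac1\Pi,\qquad M_{21}=\frac\xi\Pi,\qquad M_{11}=\lambda-q+c^*(D-\lambda)^{-1}c+\frac{|\xi|^2}{\Pi}.
$$
Eliminating $X_2$ from (10) gives $X_1''+PX_1'+QX_1=0$ with
$$
P=\Pi'/\Pi,\qquad Q=\det H-(\Pi H_{12})'/\Pi .\tag{12}
$$
By the formulas for $M$, this is equation (1). We use (12) to define $P$ and $Q$ for complex $z$ as well.

At zeros of $X_1$ we have $\theta'=1/\Pi$, so near $\omega$ the angle crosses multiples of $\pi$ in only one direction. For fixed $T$ near $\omega$ it follows that
$$
\theta(t,\lambda)=\pi\,(\operatorname{sgn}\Pi)\cdot\#\{\text{zeros of }X_1\text{ in }[T,t]\}+O(1).\tag{13}
$$
The eventual sign of $\Pi$ is locally constant in $\lambda\in\Omega_0$.

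## 3. Oscillation and the essential spectrum

A *gap* will mean a component of $\mathbb R\setminus\Sigma$.

**Proof of Theorem 1.** Lemma 5 and (9) give $\Sigma_I\subset\sigma_{\rm ess}$ for every $I$. Since $\sigma_{\rm ess}$ is closed, $\Sigma\subset\sigma_{\rm ess}$.

Let $X$ solve (10) with $X(\alpha)=e_2$. Then $(X^TJ\partial_\lambda X)'=X^TWX$, so
$$
|X(t)|^2\,\partial_\lambda\theta(t,\lambda)=\int_\alpha^tX^TWX=\int_\alpha^t|y|^2>0\qquad(t>\alpha).
$$
Thus $\theta(t,\cdot)$ is strictly increasing on each gap. In a gap, the spectrum of $A_{[\alpha,t]}$ consists of the simple eigenvalues determined by $\theta(t,\cdot)\in\pi\mathbb Z$. Hence, for $\varepsilon<\operatorname{dist}(\lambda,\Sigma)$,
$$
\Big|N_{[\alpha,t]}(\lambda,\varepsilon)-\frac{\theta(t,\lambda+\varepsilon)-\theta(t,\lambda-\varepsilon)}\pi\Big|\le1 .
$$
Lemma 5 completes the proof. ∎

Call a real $\lambda\notin\Sigma$ *nonoscillatory* if $\theta(\cdot,\lambda)$ is bounded. By (13), this agrees with nonoscillation of (1) whenever (1) is defined.

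**Lemma 6.** *Let $E$ be a dense subset of $\mathbb R\setminus\Sigma$ and let $\mathcal T\subset\sigma_{\rm ess}$. If all points of $E\setminus\mathcal T$ are nonoscillatory, then $\sigma_{\rm ess}=\Sigma\cup\overline{\mathcal T}$, and this set has at most $n+1$ components.*

*Proof.* Consider a point lying strictly between two nonoscillatory points of the same gap. By monotonicity it is nonoscillatory, and by Theorem 1 it lies outside $\sigma_{\rm ess}$. This applies to every point of the open set $\mathcal G=\mathbb R\setminus(\Sigma\cup\overline{\mathcal T})$. Hence $\mathcal G=\mathbb R\setminus\sigma_{\rm ess}$. The same observation shows that $\mathcal G$ meets each gap in an interval, possibly empty.

The set $\Sigma$ is the union of the closures of the ranges of the $n$ ordered eigenvalues of $\Delta$. So at most $n$ gaps are bounded below.

In a gap that is unbounded below we have $H_{22}>0$, and therefore $\theta\ge0$. There, every point below a nonoscillatory point is nonoscillatory. The part of $\mathcal G$ in this gap is thus empty or unbounded below. Consequently $\mathcal G$ has at most $n$ bounded components. ∎

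**Lemma 7.** *Let $\lambda\in\mathbb R\setminus\Sigma$.*

*(a) If $\lambda\notin\sigma_{\rm ess}$, then (10) has a real solution $X\ne0$ with $\int_\alpha^\omega X^TWX<\infty$.*

*(b) If all solutions of $\tau y=\lambda y$ are in $L^2$, then $\sigma_{\rm ess}=\Sigma$.*

*Proof.* (a) By (6) and (8), every $y\in\mathcal D(A)$ has $Y(\alpha)=0$. So $A-\lambda$ is injective, and it has closed range. Both deficiency indices therefore equal $k=\dim\ker(A^*-\lambda)$, and $\dim\mathcal D_{\max}/\mathcal D(A)=2k$. By (8), $k\ge1$.

If $k=2$, every solution is in $L^2$. If $k=1$, then $\mathcal D_{\max}=\mathcal D(A)+\operatorname{span}(y_1,y_2)$. A nonzero $y\in\ker(A^*-\lambda)$ then satisfies
$$
0=\langle\tau y,y\rangle-\langle y,\tau y\rangle=-Y(\alpha)^*JY(\alpha).
$$
Thus $Y(\alpha)$ is a complex multiple of a real vector, which proves (a).

(b) Let $\Phi$ be the fundamental matrix of (10) at $\lambda$ that equals the identity at $\alpha$. It is real, $\det\Phi=1$, and $L(\lambda)\Phi\in L^2$. Let $\mu\notin\Sigma$ be real. Since $(\Delta-\mu)^{-1}(\Delta-\lambda)$ is uniformly bounded, also $L(\mu)\Phi\in L^2$.

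Write the solution at $\mu$ with initial value $e_2$ as $\Phi Z$. Then
$$JZ'=\Phi^T(H(\mu)-H(\lambda))\Phi Z.$$
The coefficient is integrable by (11), so the angle $\zeta(t)$ of $Z$ is bounded.

The action of $\Phi(t)$ on angles lifts, continuously in $t$, to increasing maps $F_t:\mathbb R\to\mathbb R$ with $F_\alpha=\mathrm{id}$ and $F_t(\phi+\pi)=F_t(\phi)+\pi$. Hence
$$
|\theta(t,\mu)-\theta(t,\lambda)|=|F_t(\zeta(t))-F_t(0)|\le|\zeta(t)|+\pi .
$$
This holds for every real $\mu\notin\Sigma$, so Theorem 1 gives $\sigma_{\rm ess}=\Sigma$. ∎

## 4. Proof of Theorem 2

Put $Z=(X_1,hX_1')^T$ in case (I) and $Z=(X_1,X_2/g)^T$ in case (II). With a dot denoting $d/ds$, equation (10) becomes $\dot Z=BZ$.

**Step 0: uniform bounds.** Fix $\lambda\in\Omega$. Each entry of $B(s,\cdot)$ is a quotient of polynomials of degree at most some $N=N(n)$. Its poles lie in $\sigma(\Delta(t))\cup\sigma(D(t))$ in case (I), and in $\sigma(\Delta(t))$ in case (II).

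For any sufficiently small $\varepsilon>0$ and all large $s$, these poles $z_j$ satisfy $|z_j-\lambda|\ge2\varepsilon$. Normalize the denominator as
$$\prod_j\Big(1-\frac{z-\lambda}{z_j-\lambda}\Big).$$
On the disc $\mathcal U=\{|z-\lambda|<\varepsilon\}$ its modulus lies between $2^{-N}$ and $2^N$. The numerator is then bounded, for large $s$, at $N+1$ fixed real points of $\mathcal U$. By Lagrange interpolation, $B$ is bounded on $[s_0,\infty)\times\mathcal U$ for some $s_0$.

**Step 1: $\mathcal S\subset\sigma_{\rm ess}$ if $B$ is not degenerate.** Let $\lambda\in\mathcal S$. Choose $s_k\to\infty$ with $\mathfrak D(s_k,\lambda)\to\nu\ge0$. By Montel's theorem we may assume that $B(s_k,\cdot)$ converges locally uniformly on $\mathcal U$ to a holomorphic matrix $C$. The function
$$R=4\det C-(\operatorname{tr}C)^2$$
satisfies $R(\lambda)=\nu$, and it is not constant by non-degeneracy.

We claim that $C_{12}\not\equiv0$. In case (I), $C_{12}=1$. In case (II), at real points the matrix $\partial_zB$ has trace zero and determinant $h^2\det W\ge0$. So $\partial_zC$ also has trace zero and nonnegative determinant there. If $C_{12}\equiv0$, then $\det\partial_zC=-(\partial_zC_{11})^2$, which forces the diagonal of $C$ to be constant. Then $R=-(C_{11}-C_{22})^2$ would be constant, a contradiction.

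By (4) and Vitali's theorem, $B(s_k+x,z)\to C(z)$ boundedly for $x\ge0$ and $z\in\mathcal U$. Fix $\ell>0$. Let $F_k(z)$ be the value of $Z_1(s_k+\ell)$ for the solution with $Z(s_k)=e_2$. By Gronwall's inequality and dominated convergence, the holomorphic functions $F_k$ converge boundedly, hence locally uniformly, to
$$
F=(e^{\ell C})_{12}=C_{12}\,e^{\ell\operatorname{tr}C/2}\,\frac{\sin(\ell\sqrt R/2)}{\sqrt R/2}\not\equiv0.\tag{14}
$$

By the open mapping theorem, $R(\mathcal U)$ contains an interval $(\nu,\nu+\delta)$. The number of values $(2\pi j/\ell)^2$, $j\in\mathbb N$, in this interval tends to infinity with $\ell$. Thus $F$ has arbitrarily many distinct zeros in $\mathcal U$ if $\ell$ is large. By Hurwitz's theorem, so does $F_k$ for large $k$.

Every zero of $F_k$ is an eigenvalue of $A_I$, where $I$ corresponds to $[s_k,s_k+\ell]$. In particular it is real. Hence $\sup_IN_I(\lambda,\varepsilon)=\infty$. Since $\varepsilon$ was arbitrarily small, Lemma 5 gives $\lambda\in\sigma_{\rm ess}$.

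**Step 2: points of $\Omega\setminus\mathcal S$.** For a real parameter, the angle $\phi$ of $Z$ satisfies
$$
\dot\phi=a_0+\operatorname{Re}(a_1e^{-2i\phi}),\tag{15}
$$
where
$$
a_0=\frac{B_{12}-B_{21}}2,\qquad a_1=\frac{B_{12}+B_{21}+i(B_{11}-B_{22})}2,\qquad a_0^2-|a_1|^2=\frac{\mathfrak D}4.
$$

Let $\lambda\in\Omega\setminus\mathcal S$. Since $B$ is bounded, $|a_1|-|a_0|\ge\delta>0$ at $\lambda$ for large $s$. Put $\tilde a(s)=\int_s^{s+1}a_1(x,\lambda)\,dx$. By (4), $\tilde a-a_1(\cdot,\lambda)\to0$ and $d\tilde a/ds\to0$. A continuous branch $\psi=\frac12\arg\tilde a$ therefore satisfies $\dot\psi\to0$.

By Step 0 and Cauchy's estimate, $B(s,\mu)\to B(s,\lambda)$ uniformly for large $s$ as $\mu\to\lambda$. So for real $\mu$ near $\lambda$ and large $s$, the right side of (15) is

- at least $\delta/2$ when $\phi-\psi\in\pi\mathbb Z$;
- at most $-\delta/2$ when $\phi-\psi\in\frac\pi2+\pi\mathbb Z$.

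These barriers show that $\phi(\cdot,\mu)-\psi$ is bounded.

Let $\varsigma$ be the eventual sign of $\Pi$ in case (I), and let $\varsigma=1$ in case (II). The vectors $Z$ and $(X_1,\varsigma X_2)^T$ never point in opposite directions, so $\phi=\varsigma\theta+O(1)$. Hence
$$\theta(\cdot,\mu)=\varsigma\psi+O(1)\qquad\text{for all real }\mu\text{ near }\lambda.$$
Theorem 1 gives $\lambda\notin\sigma_{\rm ess}$. This proves (a).

In case (I), the right side of (15) equals $1$ when $\phi\in\pi\mathbb Z$. So $\psi+\pi/2$ eventually avoids $\pi\mathbb Z$, and $\psi$ is bounded. Thus $\lambda$ is nonoscillatory. Lemma 6 with $E=\Omega_0$ and $\mathcal T=\mathcal S$ proves (b).

**Step 3: proof of (c).** Suppose that $\mathfrak D(s_k,\cdot)\to\nu\ge0$ on an open interval in $\Omega_0$. Choose $\lambda,\mu$ in this interval with $\varsigma(\mu-\lambda)>0$. Passing to a subsequence, assume that $B(s_k,\lambda)$ and $B(s_k,\mu)$ converge. Put
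$$
\tilde H=H(\lambda)+\delta\,\Pi(\cdot,\lambda)\,h^{-2}e_1e_1^T .
$$
Since $\Pi/h^2$ is bounded, (11) gives $\varsigma(H(\mu)-\tilde H)\ge0$ near $\omega$ for small $\delta>0$.

By (12), replacing $H(\lambda)$ with $\tilde H$ adds $\delta$ to $h^2Q$. The limiting discriminant thus becomes $\nu+4\delta$. Start the solutions for $\tilde H$ and for $H(\mu)$ with $Z(s_k)=e_2$. After translation by $s_k$, they converge locally uniformly to solutions of systems with constant coefficients.

By the formula in (14), the next zero of $Z_1$ for $\tilde H$ is at distance $2\pi/\sqrt{\nu+4\delta}+o(1)$ from $s_k$. There its angle $\theta$, started at $0$, reaches $\varsigma\pi$. Comparison in (3) shows that the next zero for $H(\mu)$ comes no later. But the distance to that zero tends to $2\pi/\sqrt\nu$, interpreted as $\infty$ if $\nu=0$. This is a contradiction. ∎

## 5. Proofs of Theorems 3 and 4

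Every nonzero element of a Hardy field $\mathcal K$ is invertible, and hence eventually of one strict sign. Applying this to derivatives shows that every element is eventually monotone. If $0<f\in\mathcal K$, then $\mathcal K+\mathcal K\sqrt f$ is again a Hardy field. We may therefore adjoin square roots whenever needed.

We use the classical modified Prüfer transformation. For a real solution $f\neq0$ of $\ddot f+k^2f=0$, with $k>0$ of class $C^2$, write
$$
\sqrt k\,f=\varrho\sin\phi,\qquad \dot f/\sqrt k=\varrho\cos\phi,\qquad\epsilon=\frac{\dot k}{2k^2}.
$$
Direct differentiation gives
$$
\dot\phi=k(1+\epsilon\sin2\phi),\qquad\frac d{ds}\Big[\varrho^2(1+\epsilon\sin2\phi)\Big]=\dot\epsilon\,\varrho^2\sin2\phi.\tag{16}
$$

**Lemma 8.** *Under the hypothesis of Theorem 3, let $\lambda\in\mathcal O$. If $\int^\omega X^TWX<\infty$ for one real solution $X\ne0$ of (10), then this holds for all real solutions.*

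*Proof.* The entries of $H$ and $W$ lie in $\mathcal K$. By Cholesky factorization, $W$ is a sum of at most two matrices $\ell\ell^T$ with $0\neq\ell\in\mathcal K^2$. Fix such an $\ell$ and put $f=\ell^TX$. It suffices to show that $\int^\omega f^2\,dt$ is finite either for all real solutions $X\ne0$ or for none.

The vector $\ell$ eventually stays in one closed quadrant, whereas the angle of $X$ is unbounded. So $f$ changes sign infinitely often near $\omega$.

*Normalization.* Complete $\ell^T$ to a matrix $G\in SL_2(\mathcal K)$ with first row $\ell^T$. Then $(f,g)^T=GX$ solves
$$
f'=af+\beta g,\qquad g'=-\gamma f-ag,\qquad a,\beta,\gamma\in\mathcal K .
$$
Here $\beta\neq0$, since $f$ changes sign. Changing the sign of $g$ if necessary, assume $\beta>0$.

Replace $(f,g)$ by $(\beta^{-1/4}f,\beta^{1/4}g)$. The new coefficient $\beta$ is the square root of the old one. In the new notation, the integral under study is therefore $\int\beta f^2\,dt$.

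Next replace $g$ by $g+af/\beta$, which makes $a=0$. Oscillation now forces $\gamma>0$. With $ds=\beta\,dt$ and $k=\sqrt{\gamma/\beta}$, we have $\ddot f+k^2f=0$, and the integral is $\int f^2\,ds$. The function $\epsilon=k'/(2\beta k^2)$ lies in $\mathcal K$. It is therefore eventually monotone, with a limit $\epsilon_\infty\in[-\infty,\infty]$.

*Case $\epsilon_\infty>0$.* Since $d(1/k)/ds=-2\epsilon$ and $1/k>0$, the $s$-interval is bounded. Also $k$ increases, so $f^2+\dot f^2/k^2$ decreases. All solutions are bounded, and the integral is always finite.

*Case $\epsilon_\infty<0$.* Now $k$ decreases and $f^2+\dot f^2/k^2$ increases. The successive maxima of $|f|$ are nondecreasing. By Sturm comparison, the distances between zeros are bounded below. Since $|f|$ is concave between zeros, each of the infinitely many arches contributes at least a fixed positive amount to $\int f^2\,ds$. The integral is always infinite.

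*Case $\epsilon_\infty=0$.* Since $\int|\dot\epsilon|\,ds<\infty$, (16) shows that $\varrho$ and $\dot\phi/k$ eventually lie between positive constants. Also $\phi\to\infty$. Hence $\int f^2\,ds$ converges if and only if $\int k^{-2}\sin^2\phi\,d\phi$ does. As $k$ is monotone, this is equivalent to convergence of $\int k^{-2}\,d\phi$, and thus of $\int ds/k$. The last condition does not depend on the solution. ∎

**Proof of Theorem 3.** We first show that $\Lambda$ is finite. The germ $\det(D-\lambda)\in\mathcal K$ is nonzero for all but at most $n$ real $\lambda$. Each ordered eigenvalue of $D(t)$ is continuous and eventually avoids every such level. It therefore has a limit in $[-\infty,\infty]$. So $\Lambda$ is finite, and $\Omega_0$ is dense in $\mathbb R\setminus\Sigma$.

If all solutions are in $L^2$ for some real $\lambda\notin\Sigma$, then $\sigma_{\rm ess}=\Sigma$ by Lemma 7(b). This set has at most $n$ components.

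Otherwise, Lemmas 7(a) and 8 give $\mathcal O\subset\sigma_{\rm ess}$. Apply Lemma 6 with $E=\Omega_0$ and $\mathcal T=\mathcal O$. ∎

**Proof of Theorem 4.** Put $s=-\log x$, so that $ds=dt/h$. The function $f=|\Pi/h|^{1/2}X_1$ satisfies
$$
\ddot f+Vf=0.\tag{17}
$$
Obtain $E$ from $\Omega_0$ by deleting the finitely many points where (5) fails, and also the zeros of $R_0$ if $R_0\not\equiv0$. Since $\Lambda$ is finite, $E$ is dense in $\mathbb R\setminus\Sigma$. Put $\mathcal T=\{\lambda\in E:R_0(\lambda)>0\}$.

If $\lambda\in E\setminus\mathcal T$, then either $V<0$ eventually, or $m=0$ and $V=O(e^{-s/N})$. In both cases $V\le1/(4s^2)$ eventually, so $\lambda$ is nonoscillatory.

For $\lambda\in\mathcal T$, use (16) with $k=\sqrt V$. The function $\epsilon$ is eventually monotone. It is $O(e^{-ms/2})$ if $m>0$, and $O(e^{-s/N})$ if $m=0$. In both cases $\int^\infty\epsilon^2k\,ds<\infty$. Therefore
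$$
\int k\,ds=\int\frac{d\phi}{1+\epsilon\sin2\phi}=\phi-\int\epsilon\sin2\phi\,d\phi+O(1)=\phi+O(1),
$$
where the last step uses Dirichlet's test. By (13),
$$
\theta(t,\lambda)=(\operatorname{sgn}\Pi)\int^{s}\sqrt{V(\cdot,\lambda)}\,ds+O(1).\tag{18}
$$

Suppose first that some $R_j$ with $j\le m/2$ is nonconstant, and take the least such $j$. For nearby $\lambda,\mu\in\mathcal T$,
$$
\sqrt{V(\cdot,\mu)}-\sqrt{V(\cdot,\lambda)}=e^{(m/2-j)s}\left(\frac{R_j(\mu)-R_j(\lambda)}{\sqrt{R_0(\mu)}+\sqrt{R_0(\lambda)}}+o(1)\right).
$$
There are $\mu$ arbitrarily close to $\lambda$ with $R_j(\mu)\ne R_j(\lambda)$. For these, $\theta(\cdot,\mu)-\theta(\cdot,\lambda)$ is unbounded by (18). Monotonicity and Theorem 1 give $\mathcal T\subset\sigma_{\rm ess}$, and Lemma 6 gives the stated formula.

Suppose now that $R_j$ is constant for all $j\le m/2$. If $\mathcal T=\emptyset$, Lemma 6 gives $\sigma_{\rm ess}=\Sigma$. Otherwise, for nearby points of $\mathcal T$, the difference of the square roots decays exponentially in $s$. By (18) and Theorem 1, the points of $\mathcal T$ are then oscillatory but lie outside $\sigma_{\rm ess}$. This rules out the second alternative of Theorem 3, so again $\sigma_{\rm ess}=\Sigma$. ∎

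**Remark.** Theorem 3 is also explicit for logarithmico-exponential coefficients. Put $\ell_0=s$ and $\ell_{j+1}=\log\ell_j$. By Hartman's theorem [4] (see also [1]), equation (17) is nonoscillatory if and only if, for some $N$, eventually
$$4V\le\sum_{j=0}^N(\ell_0\cdots\ell_j)^{-2}.$$
If $\mathcal O=\emptyset$, both alternatives of Theorem 3 give $\Sigma$. Otherwise the alternative is decided by at most two integrals: in all three cases of Lemma 8, $\int f^2\,ds$ is finite exactly when $\int ds/k$ is.

## 6. Examples and sharpness

In Examples 1–4 we take $n=1$ and write $D=d$.

**Example 1: a Schur complement that is not semibounded.** On $[1,\infty)$ let $p=q=t^2$, $b=t\sqrt d$ and $c=0$. Then $\Sigma=\{0\}$.

For $d\equiv1$ we have $\Pi=-t^2\lambda/(1-\lambda)$ and $\mathfrak D_\infty=4(1-\lambda)/\lambda$. The corollary gives $\sigma_{\rm ess}=[0,1]$. For $0<\lambda<1$, the quadratic form of $S(\lambda)$ is
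$$
\int t^2\Big(|u|^2-\frac{\lambda}{1-\lambda}|u'|^2\Big)dt-\lambda\|u\|^2.
$$
Translating a wide and a narrow test function to infinity shows that this form is unbounded in both directions on every half-line. So the hypotheses of both [8] and [9] fail, whichever weight is chosen in Assumption (B2) of [9].

For $d=2+\sin\log t$, the required limits do not exist and $\Lambda=[1,3]$. Choice (II) with $h=1$ and $g=t^2$ gives
$$
B=\begin{pmatrix}0&1-d/\lambda\\1-\lambda/t^2&-2/t\end{pmatrix},\qquad\mathfrak D=4\Big(\frac d\lambda-1\Big)+o(1).
$$
Theorem 2 yields $\sigma_{\rm ess}=[0,3]$, which decides the whole exceptional interval.

**Example 2: the point $d_\infty$.** On $[0,\infty)$ let the coefficients be merely continuous with finite limits, where $p_\infty>0$ and $b_\infty\neq0$. Use (II) with $h=g=1$. The limit of $\mathfrak D$ is rational and asymptotic to $4\lambda/p_\infty$ for large $\lambda$, so $B$ is not degenerate. At $\lambda=d_\infty$ the limit equals $-4(\operatorname{Re}(c_\infty/b_\infty))^2$. Hence
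$$
d_\infty\in\sigma_{\rm ess}\iff d_\infty\in\Sigma\ \text{ or }\ \operatorname{Re}(\overline{b_\infty}c_\infty)=0 .
$$
Both membership and non-membership occur, already for constant coefficients.

**Example 3: a Coulomb term.** Let $\omega<\infty$ and $x=\omega-t$. Take $p=1$, $b=1/x$, $c=0$, $d=1/x^2$ and $q=\gamma/x$. Up to reflection, this is an operator of the type in [8, Example 7.2], with the bounded potential replaced by a Coulomb potential. Here $\Sigma=\{0\}$ and
$$
V=\frac{\gamma}{\lambda x}-\frac54+O(x).
$$
By Theorem 4, $\sigma_{\rm ess}$ equals $[0,\infty)$ if $\gamma>0$, $\{0\}$ if $\gamma=0$, and $(-\infty,0]$ if $\gamma<0$.

**Example 4: non-degeneracy cannot be omitted.** Fix $\nu\ge0$. On $[1,\infty)$ let $b=c=0$, $d=-1$, $p=t^a$ and $q=-\nu t^a/4$, with $a\in\{1,2,3\}$. The limits in the corollary exist and do not depend on $a$, and $\mathfrak D_\infty\equiv\nu$. Without the non-degeneracy condition, the formula would predict $\sigma_{\rm ess}=\mathbb R$. However,
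$$V=\frac\nu4t^2+\lambda t^{2-a}-\frac{(a-1)^2}4,$$
and Theorem 4 gives the following essential spectra.

| | $a=1$ | $a=2$ | $a=3$ |
|---|---|---|---|
| $\nu>0$ | $\mathbb R$ | $\{-1\}$ | $\{-1\}$ |
| $\nu=0$ | $\{-1\}\cup[0,\infty)$ | $\{-1\}\cup[\frac14,\infty)$ | $\{-1\}$ |

Thus, for every excluded constant $\nu$, the limits and $\Sigma$ do not determine the essential spectrum.

**Example 5: the bound $n+1$ is attained.** On $[0,\infty)$ take $p=1$, $q=0$, $b=c=0$ and $D=\operatorname{diag}(-1,\dots,-n)$. Then $\sigma_{\rm ess}=\{-n,\dots,-1\}\cup[0,\infty)$.
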